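\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TK}{\mathrm{TK}}
\newcommand{\pa}{\mathfrak{p}}
\newcommand{\ch}{\mathfrak{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Kummer and gamma laws on trees, one edge at a time]{Kummer and gamma laws on trees, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piliszek and Weso{\l}owski associated a map $\Phi_r$ of $(0,\infty)^p$ with each vertex $r$ of a tree of size $p$. They characterized the tree-Kummer distribution of a random vector $\mathbf X$ by the independence of the components of $\Phi_r(\mathbf X)$ for all leaves $r$. We give a short, self-contained proof of this theorem, assuming no density and no moments, only that $\mathbf X$ is not constant. The bivariate case is settled by computing one mixed moment in two ways. For a general tree, we observe that every edge carries a pair of random variables to which the bivariate case applies directly. No functional or differential equation is solved, and no induction on the size of the tree is needed.
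\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A map that sends one pair of independent random variables to another often determines the laws involved. Lukacs' theorem \cite{Lu55} on the gamma law is of this kind. So is the characterization of the generalized inverse Gaussian and gamma laws \cite{LW00} by the Matsumoto--Yor property \cite{MY01}, which Massam and Weso{\l}owski \cite{MW04} extended to trees.

Hamza and Vallois \cite{HV16} found that for independent $X$ and $Y$ with suitable Kummer and gamma laws, the variables
\begin{equation}\label{HV}
\frac{Y}{1+X}\qquad\text{and}\qquad X\Bigl(1+\frac{Y}{1+X}\Bigr)
\end{equation}
are independent. Piliszek and Weso{\l}owski \cite{PW16} proved the converse and built a version of it on trees. Their main result, Theorem~4 of \cite{PW16}, concerns maps $\Phi_r$ indexed by the vertices of a tree and a random vector $\mathbf X$ with a positive, continuously differentiable density. It says that if $\Phi_r(\mathbf X)$ has independent components for every leaf $r$, then $\mathbf X$ has a tree-Kummer distribution.

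Their proof has two stages. The bivariate case is obtained by solving a functional equation for the log-densities. The general case is an induction on the size of the tree: two leaves are removed in turn and the two resulting sets of parameters are matched, with separate arguments for stars and for the chain on three vertices. In \cite{PW18} the same authors removed the density assumption. There the bivariate case is reduced, by two changes of measure, to a regression characterization. The Kummer law is then identified through a three-term recurrence and the boundary behaviour of the solutions of a differential equation. For trees, \cite{PW18} refers back to the induction of \cite{PW16}.

Later work treats related maps. Koudou and Weso{\l}owski \cite{KW25} characterized pairs of Kummer laws by means of a Laplace-type transform and Kummer's differential equation, quoting \cite{PW18} for the case \eqref{HV}. Gyotoku \cite{Gy26} derived bivariate characterizations, for positive continuous densities, from Bol's bound on the rank of a planar web. Gyotoku, Sasada and Weso{\l}owski \cite{GSW26} introduced and characterized beta analogues of the tree-Kummer law.

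In this paper we reprove the theorem of \cite{PW16}, in the density-free form of \cite{PW18}, and shorten both stages. In the bivariate case we use the two independence assumptions symmetrically. A two-line moment computation then gives both gamma laws at once, and the Kummer laws follow by comparing two formulas for the joint law. On a tree we apply the bivariate result to each edge separately. Each parameter is read from the law of a single random variable attached to a vertex, so the parameters obtained from different edges agree automatically.

Several ingredients are borrowed. The exponential change of measure, and the idea of showing that ratios of consecutive moments form an arithmetic progression, are taken from \cite{PW18}. Findeisen \cite{Fi78} had earlier proved Lukacs' theorem by passing to measures with finite moments. Our mixed moments are values of the transform used in \cite{KW25}, where shifts of the exponents also appear. Comparing two factorizations of a joint law is standard in the theory of conditionally specified distributions \cite{ACS01}. The effect of moving the root from a leaf to its neighbour is computed in \cite{PW16}, and Proposition~\ref{prop:TK} below is their direct result, with a condensed form of their proof. Our contribution is the symmetric identity \eqref{twoways} and the reduction to edges. We have not compared that reduction with the proof given for beta laws in \cite[Section~4]{GSW26}, and we claim no priority over it.

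Section~\ref{sec:two} treats the bivariate case. Section~\ref{sec:trees} introduces the maps $\Phi_r$ and the tree-Kummer distribution. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:end} comments on its hypotheses. The only outside result used is that a law whose moment generating function is finite near zero is determined by its moments \cite[Theorem~30.1]{Bi95}.

\section{Bivariate characterization of Kummer and gamma laws}\label{sec:two}

For $\alpha,\gamma>0$ and $\beta\in\mathbb R$, the gamma law $\G(\alpha,\gamma)$ and the Kummer law $\K(\alpha,\beta,\gamma)$ have densities on $(0,\infty)$ proportional to
$$
x^{\alpha-1}e^{-\gamma x}\qquad\text{and}\qquad x^{\alpha-1}(1+x)^{-\alpha-\beta}e^{-\gamma x},
$$
respectively. We write $\PP_X$ for the law of $X$ under $\PP$.

The next theorem is the converse of the Hamza--Vallois property in symmetric form. To recover the setting of \eqref{HV}, take $A=X$ and $B=Y/(1+X)$.

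\begin{theorem}\label{thm:two}
Let $A$ and $B$ be positive random variables and put
$$
Z=A(1+B),\qquad W=B(1+A).
$$
Suppose that $Z$ is independent of $B$ and that $W$ is independent of $A$. Then either $(A,B)$ is almost surely constant, or there are $a,b,\gamma>0$ such that
$$
Z\sim\G(a,\gamma),\quad W\sim\G(b,\gamma),\quad A\sim\K(a,b-a,\gamma),\quad B\sim\K(b,a-b,\gamma).
$$
\end{theorem}

\begin{proof}
Define a probability measure $\QQ$ by $d\QQ\propto e^{-(A+B+AB)}\,d\PP$. The weight equals both $e^{-Z}e^{-B}$ and $e^{-W}e^{-A}$. Hence both independence assumptions hold under $\QQ$, and
\begin{equation}\label{tilt}
\QQ_Z(dx)\propto e^{-x}\,\PP_Z(dx),\qquad \QQ_W(dx)\propto e^{-x}\,\PP_W(dx).
\end{equation}
For integers $k,l\ge0$ the numbers
$$
m_{k,l}=\EQ[A^kB^l],\qquad z_k=\frac{\EQ Z^{k+1}}{\EQ Z^k},\qquad w_l=\frac{\EQ W^{l+1}}{\EQ W^l}
$$
are finite and positive. The monomial $A^kB^l$ is $Z^k$ times a function of $B$, and it is also $W^l$ times a function of $A$. By independence,
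\begin{equation}\label{eigen}
\EQ[ZA^kB^l]=z_k\,m_{k,l},\qquad \EQ[WA^kB^l]=w_l\,m_{k,l}.
\end{equation}
Since $W=B+AB$, the second identity reads $m_{k,l+1}+m_{k+1,l+1}=w_l\,m_{k,l}$. Together with the first one, it gives
\begin{equation}\label{twoways}
\begin{aligned}
\EQ[ZWA^kB^l]&=z_k\,m_{k,l+1}+z_{k+1}\,m_{k+1,l+1}\\
&=z_kw_l\,m_{k,l}+(z_{k+1}-z_k)\,m_{k+1,l+1}.
\end{aligned}
\end{equation}
By symmetry, the same expectation equals $z_kw_l\,m_{k,l}+(w_{l+1}-w_l)\,m_{k+1,l+1}$. Therefore
$$
z_{k+1}-z_k=w_{l+1}-w_l\qquad\text{for all }k,l\ge0,
$$
so all these differences have one value $\theta$. Taking $k=l=0$, we find
$$
\theta=\frac{\operatorname{Var}_{\QQ}Z}{\EQ Z}=\frac{\operatorname{Var}_{\QQ}W}{\EQ W}\ge0 .
$$

If $\theta=0$, then $Z$ and $W$ are almost surely constant. As $B=A-Z+W$, the variable $A$ is the only positive root of $x^2+(1-Z+W)x-Z$. Thus $(A,B)$ is almost surely constant.

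Let now $\theta>0$, and put $a=z_0/\theta$ and $b=w_0/\theta$. Then
$$
\EQ Z^n=z_0z_1\cdots z_{n-1}=\theta^n a(a+1)\cdots(a+n-1),\qquad n\ge1.
$$
These are the moments of $\G(a,1/\theta)$, so this is the law of $Z$ under $\QQ$. In the same way $\QQ_W=\G(b,1/\theta)$. By \eqref{tilt}, under $\PP$ we have $Z\sim\G(a,\gamma)$ and $W\sim\G(b,\gamma)$ with $\gamma=1/\theta-1$. Here $\gamma>0$ because $\PP_Z$ is a finite measure.

It remains to find the laws of $A$ and $B$. Given $B=y$, the variable $A=Z/(1+B)$ has law $\G(a,\gamma(1+y))$. Given $A=x$, the variable $B$ has law $\G(b,\gamma(1+x))$. Writing the law of $(A,B)$ in these two ways, we get
$$
x^{a-1}(1+y)^ae^{-\gamma x(1+y)}\,dx\,\PP_B(dy)\ \propto\ y^{b-1}(1+x)^be^{-\gamma y(1+x)}\,\PP_A(dx)\,dy .
$$
Divide both measures by $x^{a-1}y^{b-1}e^{-\gamma(x+y+xy)}$ and integrate over $x\in[1,2]$. This yields
$$
y^{1-b}(1+y)^ae^{\gamma y}\,\PP_B(dy)\propto dy,
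$$
that is, $B\sim\K(b,a-b,\gamma)$. By symmetry, $A\sim\K(a,b-a,\gamma)$.
\end{proof}

\section{Trees and the tree-Kummer distribution}\label{sec:trees}

\subsection{Rooted trees and their transformations}

We keep the notation of \cite{PW16}. Let $T=(V,E)$ be a tree with $p\ge2$ vertices. A \emph{leaf} is a vertex of degree one. Fix weights $c_i>0$ for $i\in V$ and $c_{i,j}=c_{j,i}>0$ for $\{i,j\}\in E$, and denote this collection by $\mathbf C$.

Choosing a root $r\in V$ directs all edges away from $r$. We write $\ch_r(i)$ for the set of children of $i$ and, if $i\neq r$, we write $\pa_r(i)$ for its parent. The map $\Phi_r(\mathbf s)=(s_{i,(r)},\,i\in V)$ on $(0,\infty)^V$ is defined, children before parents, by
\begin{equation}\label{Phi}
s_{i,(r)}=s_i\prod_{j\in\ch_r(i)}\Bigl(1+\frac{c_{i,j}}{c_i}\,s_{j,(r)}\Bigr).
\end{equation}
Solving \eqref{Phi} for $s_i$ shows that $\Phi_r$ is a diffeomorphism of $(0,\infty)^V$ onto itself. For a random vector $\mathbf X$ we write $\Phi_r(\mathbf X)=(X_{i,(r)},\,i\in V)$.

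The following lemma describes a change of root.

\begin{lemma}\label{lem:root}
Let $i,j,r\in V$.
\begin{enumerate}
\item[(i)] If $i=\pa_r(j)$, then $s_{j,(r)}=s_{j,(i)}$.
\item[(ii)] If $\{i,j\}\in E$, then $s_{i,(i)}=s_{i,(j)}\bigl(1+\frac{c_{i,j}}{c_i}\,s_{j,(i)}\bigr)$.
\item[(iii)] The number $s_{i,(i)}$ is a continuous function of the coordinates $s_{k,(r)}$ with $k$ on the path from $r$ to $i$, endpoints included.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The directed subtree formed by $j$ and its descendants is the same for the roots $r$ and $i$.

(ii) When the root moves from $j$ to $i$, the vertex $i$ gains one child, namely $j$. By (i), the factors in \eqref{Phi} coming from its other children do not change.

(iii) This is clear for $i=r$. If $i=\pa_r(j)$, then by (i) and (ii)
$$
s_{j,(j)}=s_{j,(r)}\Bigl(1+\frac{c_{i,j}}{c_j}\,s_{i,(j)}\Bigr),\qquad
s_{i,(j)}=\frac{s_{i,(i)}}{1+\frac{c_{i,j}}{c_i}\,s_{j,(r)}} .
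$$
So $s_{j,(j)}$ is a continuous function of $s_{i,(i)}$ and $s_{j,(r)}$, and the claim passes from a parent to its child.
\end{proof}

\subsection{The tree-Kummer distribution}

A \emph{subtree} of $T$ is a nonempty connected subgraph $S=(V(S),E(S))$. Put
$$
\omega(S)=\prod_{i\in V(S)}c_is_i\prod_{\{j,k\}\in E(S)}\frac{c_{j,k}}{c_jc_k},\qquad H(\mathbf s)=\sum_{S}\omega(S),
$$
where the sum runs over all subtrees. For $\mathbf a\in(0,\infty)^V$, the tree-Kummer distribution $\TK(\mathbf a,\mathbf C)$ of \cite{PW16} has density on $(0,\infty)^V$ proportional to $e^{-H(\mathbf s)}\prod_{i}s_i^{a_i-1}$. Its integrability will be seen in the next proof. Since $|V(S)|-|E(S)|=1$, replacing $\mathbf C$ by $c\mathbf C$ replaces $H$ by $cH$.

\begin{proposition}\label{prop:TK}
Fix $r\in V$, $\mathbf a\in(0,\infty)^V$ and $c>0$. Then $\mathbf X\sim\TK(\mathbf a,c\mathbf C)$ if and only if the components of $\Phi_r(\mathbf X)$ are independent and
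\begin{equation}\label{laws}
\begin{gathered}
X_{r,(r)}\sim\G(a_r,cc_r),\\
\frac{c_{i,j}}{c_i}\,X_{j,(r)}\sim\K\Bigl(a_j,\ a_i-a_j,\ c\,\frac{c_ic_j}{c_{i,j}}\Bigr)\qquad\text{for } j\ne r,\ i=\pa_r(j).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathbf y=\Phi_r(\mathbf s)$. Call the vertex of a subtree nearest to $r$ its top, and let $h_i$ be the sum of $\omega(S)$ over the subtrees with top $i$. Such a subtree is obtained by attaching to $i$, for each child $j$, either nothing or a subtree with top $j$. Hence
$$
h_i=c_is_i\prod_{j\in\ch_r(i)}\Bigl(1+\frac{c_{i,j}}{c_ic_j}\,h_j\Bigr).
$$
Comparison with \eqref{Phi} gives $h_i=c_iy_i$, so $H(\mathbf s)=\sum_ic_iy_i$.

In logarithmic coordinates the Jacobi matrix of $\Phi_r$ is triangular with unit diagonal, so $\Phi_r$ preserves the measure $\prod_i ds_i/s_i$. Expressing $s_i$ through \eqref{Phi}, we see that $\Phi_r$ carries $e^{-cH(\mathbf s)}\prod_is_i^{a_i}\,ds_i/s_i$ to
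$$
\prod_{i\in V}y_i^{a_i-1}e^{-cc_iy_i}\,dy_i\ \prod_{i\in V}\prod_{j\in\ch_r(i)}\Bigl(1+\frac{c_{i,j}}{c_i}\,y_j\Bigr)^{-a_i}.
$$
Up to a constant, this is the product of the laws of the $X_{j,(r)}$, $j\in V$, prescribed by \eqref{laws}. As $\Phi_r$ is a bijection, both implications follow.
\end{proof}

\section{Characterization of Kummer and gamma laws on trees}\label{sec:main}

We can now prove the main theorem. It contains Theorem~4 of \cite{PW16}, since a random vector with a density is not constant.

\begin{theorem}\label{thm:main}
Let $T=(V,E)$ be a tree with $p\geq2$ vertices and weights $\mathbf C$. Let $\mathbf X$ be a random vector in $(0,\infty)^V$ which is not almost surely constant. Suppose that $\Phi_r(\mathbf X)$ has independent components for every leaf $r$. Then there are $\mathbf a\in(0,\infty)^V$ and $c>0$ such that \eqref{laws} holds for every $r\in V$, and $\mathbf X\sim\TK(\mathbf a,c\mathbf C)$.
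\end{theorem}

\begin{proof}
Attach to each vertex $i$ the random variable $G_i=c_iX_{i,(i)}$. Fix an edge $\{i,j\}$ and put
$$
A=\frac{c_{i,j}}{c_j}\,X_{i,(j)},\qquad B=\frac{c_{i,j}}{c_i}\,X_{j,(i)} .
$$
By Lemma~\ref{lem:root}(ii),
$$
A(1+B)=\frac{c_{i,j}}{c_ic_j}\,G_i,\qquad B(1+A)=\frac{c_{i,j}}{c_ic_j}\,G_j .
$$

Prolong the path $j,i$ beyond $i$ as far as possible. It ends at a leaf $r$, possibly $r=i$, and $\pa_r(j)=i$. By Lemma~\ref{lem:root}(i), $B$ is a multiple of $X_{j,(r)}$. By Lemma~\ref{lem:root}(iii), $G_i$ is a function of the components of $\Phi_r(\mathbf X)$ along the path from $r$ to $i$, and this path avoids $j$. Hence $G_i$ is independent of $B$. A leaf on the other side of the edge shows that $G_j$ is independent of $A$.

Thus Theorem~\ref{thm:two} applies. Either $A$, $B$, $G_i$, $G_j$ are all almost surely constant or, writing $\gamma=c\,c_ic_j/c_{i,j}$, there are $a_i,a_j,c>0$ such that
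\begin{equation}\label{edge}
G_i\sim\G(a_i,c),\qquad G_j\sim\G(a_j,c),\qquad B\sim\K\Bigl(a_j,\ a_i-a_j,\ c\,\frac{c_ic_j}{c_{i,j}}\Bigr).
\end{equation}

Edges meeting at a vertex $i$ share the variable $G_i$, and $T$ is connected. So the same alternative holds on all edges. The first one would make $\Phi_r(\mathbf X)$ constant for any $r$, by Lemma~\ref{lem:root}(i), and then $\mathbf X$ would be constant. Therefore \eqref{edge} holds for every ordered pair of neighbours $(i,j)$. The numbers $a_i$ and $c$ are determined by the law of $G_i$. Hence $a_i$ depends only on $i$ and, by connectedness again, $c$ is the same for all edges.

By Lemma~\ref{lem:root}(i), the relations \eqref{edge} give \eqref{laws} for every $r\in V$. Proposition~\ref{prop:TK}, applied with any leaf as the root, yields $\mathbf X\sim\TK(\mathbf a,c\mathbf C)$.
\end{proof}

The chain on three vertices, which needs a separate argument in \cite{PW16}, shows how the reduction works.

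\begin{example}
Take the chain 1--2--3 with all weights equal to $1$. The edge $\{1,2\}$ carries the pair $A=X_1$, $B=X_2(1+X_3)$. The variables $G_1=A(1+B)$ and $B$ are the first two components of $\Phi_1(\mathbf X)$, so they are independent. If $(Y_1,Y_2,Y_3)=\Phi_3(\mathbf X)$, then $A=Y_1$, while
$$
G_2=X_2(1+X_1)(1+X_3)=Y_2\Bigl(1+\frac{Y_3}{1+Y_2}\Bigr).
$$
So $G_2$ and $A$ are independent as well. The edge $\{2,3\}$ is symmetric to $\{1,2\}$ and involves the same variable $G_2$, which ties the parameters of the two edges together.
\end{example}

\section{Concluding remarks}\label{sec:end}

The hypothesis that $\mathbf X$ is not constant cannot be dropped, since a constant vector satisfies every independence condition.

Nor can any leaf be left out. Let $\ell$ be a leaf with neighbour $n$, and let $\mathbf X'$ have a tree-Kummer law on the tree $T'$ obtained by deleting $\ell$, with the inherited weights. (If $p=2$, this is a gamma law.) Let $X_\ell$ be any positive random variable independent of $\mathbf X'$. Put $X_n=X'_n/(1+c_{n,\ell}X_\ell/c_n)$ and $X_i=X_i'$ for $i\neq n,\ell$. For every $r\ne\ell$, the vector $\Phi_r(\mathbf X)$ consists of $X_\ell$ and the components of the corresponding transform of $\mathbf X'$ on $T'$. These are independent by Proposition~\ref{prop:TK}, although the law of $X_\ell$ is arbitrary.

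On the other hand, the proof uses less than the stated hypothesis. It needs mutual independence of the components of $\Phi_r(\mathbf X)$ for just one root, in the last line. Apart from that, it needs only the independence of $X_{i,(i)}$ and $X_{j,(i)}$ for the $2(p-1)$ ordered pairs of neighbours $(i,j)$.

\end{document}
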